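\documentclass[11pt,a4paper,twoside]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Tc}[1]{\mathrm{T}^{#1}_{\mathrm{c}}}
\newcommand{\jet}[1]{\mathrm{j}^{#1}}
\newcommand{\Ak}{A^{[k]}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sec}{\operatorname{Sec}}
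\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Lie higher algebroids of arbitrary order:\\ classification and integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bundle of jets of admissible curves in a Lie algebroid $A$, called its prolongation, is the model example of a Lie higher algebroid. General Lie higher algebroids have so far been classified in order two. We classify them in every order. They are equivalent to actions of the algebroid obtained from $A$ by the Weil functor of the cusp $\R[t^2,t^3]$. Each is built from two-term representations up to homotopy by successive extensions, and we describe the obstruction to each step and the set of its solutions. The representations alone suffice precisely in orders up to three. We also prove Rotkiewicz's conjecture that the canonical map from the prolongation is a morphism, and we show that a Lie higher algebroid is integrable exactly when $A$ is.
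\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\paragraph{Motivations.}
J\'o\'zwikowski and Rotkiewicz \cite{JR13,JR15} determined the structure which a Lie groupoid $\G$ induces on the reduction of its higher tangent bundle $\T^k\G$. Their main theorem \cite[Theorems 3.4 and 4.2]{JR13} attaches to every almost Lie algebroid $A\ra M$ a graded bundle $\Ak$, now called the \emph{prolongation} of $A$, and a relation $\kappa^{[k]}\subset\T^kA\times\T\Ak$. This relation is a Zakrzewski morphism (a vector bundle comorphism), and the anchor carries it to the canonical flip of $M$. When $A$ is the Lie algebroid of $\G$, it is the reduced flip of $\G$.

In \cite{JR18} these properties were turned into the axioms of a \emph{higher algebroid} $(E,\kappa)$. The axioms admit many objects which are not prolongations, so the theorem of \cite{JR13} calls for a converse.

\medskip
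{\bf Problem:} What are all the Lie higher algebroids of order $k$? Which of them are prolongations, and which come from Lie groupoids?
\medskip

Rotkiewicz \cite{R24} classified them for $k=2$. Below we answer the three questions for all $k$.

\paragraph{Our results.}
Throughout, $A$ is the algebroid obtained by reducing $E$ to order one.

The first step is the \emph{cusp reduction}, Theorem \ref{thm:cusp}. Let $S\subset E$ be the set where the coordinates of weight one vanish. It is acted on by the Lie algebroid $\Tc kA$ of those $k$-jets of curves in $A$ whose first derivative is zero. We show that $E\mapsto S$ is an equivalence of categories.

The main result is the \emph{classification}, Theorem \ref{thm:class}. In each weight $j=2,\dots,k$ a Lie higher algebroid has a \emph{linear datum} $C_j$. This is a representation up to homotopy of $A$ on a complex $A\ra C_j$, together with a morphism to the adjoint representation which is the identity on $A$. Given a Lie higher algebroid of order $k-1$ and a linear datum $C_k$, we find the single cohomological obstruction to extending the former by the latter. When it vanishes, the extensions form an affine space over an explicit cohomology group. In particular:
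\begin{itemize}
\item for $k=2$ one linear datum is a complete invariant, which is the theorem of \cite{R24};
\item for $k=3$ a Lie higher algebroid is the same as two arbitrary linear data, with no condition linking them (Corollary \ref{cor:three});
\item for every $k\geq4$ some collections of linear data belong to no Lie higher algebroid, and others belong to continuous families of non-isomorphic ones (Proposition \ref{prop:sharp}).
\end{itemize}

Next we locate the prolongations. In \cite{R24} a canonical map $\Theta:\Ak\ra E$ is constructed for every almost Lie higher algebroid. It is conjectured there to be a morphism whenever $E$ is Lie, and this is proved for $k=2$. Theorem \ref{thm:theta} gives, for all $k$ and all almost Lie $E$, a necessary and sufficient condition for $\Theta$ to be a morphism. The condition holds for Lie $E$, so the conjecture is true. It also gives an intrinsic characterization of prolongations in the full generality of \cite{JR13} (Corollary \ref{cor:char}).

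Finally, Theorem \ref{thm:int} shows that a Lie higher algebroid $E$ is integrable if and only if $A$ is. In that case
\[
E\simeq\bigl(\T^k\G\times_{\T^kM}S\bigr)/\Tc k\G
\]
and $\kappa$ is the reduced flip of $\G$. So the construction which produces prolongations in \cite{JR13} produces all these objects, once the space $S$ is inserted.

Only Theorem \ref{thm:int} assumes integrability. The classification concerns the Lie case. We do not classify almost Lie or skew higher algebroids.

\paragraph{Applications.}
Prolongation turns out to be left adjoint to reduction to order one (Corollary \ref{cor:adjoint}). As a result, the variational calculus of \cite{JR13} can be carried to any Lie higher algebroid along the image of $\Theta$ (Remark \ref{rem:var}). Over a point we obtain a closed formula for every Lie higher algebroid of order three.

\paragraph{State of research.}
Prolongations and their variational calculus are treated in \cite{JR13,JR15,Mar}. The general definition, and its description through lifts of sections, come from \cite{JR18}. The closest work to ours is \cite{R24}. The map $\Theta$ and the objects which we call linear data are taken from it. We know of no earlier classification in any order above two. The higher analogues of algebroids in \cite{Vor} and \cite{BGG} are different notions and are not considered here.

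Several of our tools are standard. We encode Lie algebroids by differential graded algebras, following Vaintrob \cite{Vai}. That the homogeneous components of such an algebra are representations up to homotopy is known from \cite{GSM,Meh,BGV}. The proof of the cusp reduction adapts the method of Euler-like sections of Bursztyn, Lima and Meinrenken \cite{BLM}. Algebraically it splits off a contractible factor, and the classification then adjoins generators one weight at a time. Both devices go back to Sullivan \cite{Sul}. For integration we use \cite{CDW,MM}.

\paragraph{Outline of the paper.}
Section \ref{sec:prel} rewrites the axioms in terms of vector fields and of differential forms. Section \ref{sec:prol} deals with the map $\Theta$. Section \ref{sec:class} contains the cusp reduction, the classification and the integration theorem. Section \ref{sec:ex} gives examples and shows that the results are sharp. Facts quoted from the literature are collected in two appendices.

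\medskip
The following family is a useful one to keep in mind.

\begin{ex}[Jets with a constrained velocity]\label{ex:main}
Let $G\subset H$ be Lie groups. Consider the $k$-jets at the unit of those curves in $H$ whose initial velocity is tangent to $G$. Multiplication by curves in $G$ gives variations of such jets, and these define a Lie higher algebroid over the Lie algebra of $G$. For $k\geq 2$ and $\dim G<\dim H$ it is not a prolongation.

More generally, a Lie algebroid morphism $\varphi:A\ra B$ over $\id_M$ gives a Lie higher algebroid $E_\varphi=A\times_BB^{[k]}$. For $\varphi=\id_A$ this is $\Ak$. For the anchor $A\ra\T M$ it is $A\times_{\T M}\T^kM$. We shall see that these two are the initial and the terminal Lie higher algebroid over $A$.
\end{ex}

\section{Preliminaries}\label{sec:prel}

\subsection{Notation, basic constructions}

\paragraph{Graded bundles.}
A graded bundle $F\ra M$ of order $k$ \cite{GR} has fibre coordinates with weights in $\{1,\dots,k\}$. Some weights may be absent. We write $\OO(F)=\bigoplus_{w\geq0}\OO_w(F)$ for the algebra of fibrewise polynomial functions and $\Delta$ for the Euler vector field, which acts on $\OO_w(F)$ as $w$. Forgetting the coordinates of weight greater than $j$ gives the reduction $F^j$. A vector field has weight $-j$ if it maps each $\OO_w(F)$ to $\OO_{w-j}(F)$.

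An element of a weighted algebra is \emph{decomposable} if it is a sum of products of two elements of positive weight. Modulo decomposables, $\OO_w(F)$ is the space of sections of the dual of a vector bundle $C_w(F)$. We shall often use the following fact, which is proved by induction on the weight.
\begin{itemize}
\item[(T)] Let two weighted graded-commutative algebras be locally free, on finitely many generators of positive weight, over a common weight-zero part. A weight-preserving homomorphism which is the identity in weight zero, and is bijective modulo decomposables, is an isomorphism.
\end{itemize}

\paragraph{Taylor coefficients and lifts.}
For $f\in C^\infty(M)$ define functions $f_n$ on $\T^kM$ by
\[
f(\gamma(t))\equiv\sum_{n=0}^kf_n(\jet k\gamma)\,t^n\pmod{t^{k+1}},
\]
and put $f_n=0$ for $n<0$. Let $A\ra M$ be a vector bundle. For $s\in\Sec(A)$, let $st^j$ be the section $\jet k\gamma\mapsto\jet k\bigl(t^js(\gamma(t))\bigr)$ of $\T^kA\ra\T^kM$. Up to constant factors these are the lifts of \cite{Mor}. We have
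\begin{equation}\label{eqn:module}
(fs)t^j=\sum_nf_n\cdot st^{n+j}.
\end{equation}
A local frame $(e_i)$ of $A$ gives a local frame $(e_it^j)_{0\leq j\leq k}$ of $\T^kA$. We denote by $y^i$ the linear coordinates dual to $(e_i)$. Repeated frame indices $i,l,q$ are summed.

Let $A$ be an \emph{almost Lie algebroid}: it has a skew bracket satisfying the Leibniz rule, and its anchor $\rho$ preserves brackets. Write $[e_i,e_l]=c^q_{il}e_q$ and $\rho_i=\rho(e_i)$. If $A$ is a Lie algebroid, so is $\T^kA\ra\T^kM$. Its bracket is $[st^j,s't^m]=[s,s']t^{j+m}$, and the anchor of $st^j$ sends $f_n$ to $(\rho(s)f)_{n-j}$.

\paragraph{The cusp.}
Let $\Tc kM\subset\T^kM$ consist of the jets of curves with zero initial velocity. It is given by the equations $f_1=0$. Thus $\Tc k$ is the Weil functor \cite{KMS} of the image of $\R[t^2,t^3]$ in $\R[t]/(t^{k+1})$. For a Lie algebroid $A$, the bundle $\Tc kA\ra\Tc kM$ is the Lie subalgebroid of $\T^kA$ spanned by the $st^j$ with $j\neq1$.

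To treat both cases at once, let $J$ be either $\{0,1,2,\dots,k\}$ or $\{0,2,3,\dots,k\}$, and write $\T^J$ for $\T^k$ or $\Tc k$ accordingly.

\subsection{Higher algebroids as actions}

\paragraph{The axioms.}
Let $F\ra M$ be a graded bundle of order $k$ with a graded map $\sharp:F\ra\T^JM$ over $\id_M$. We write $f_n$ also for $\sharp^*f_n$. Suppose that for each $j\in J$ we are given a linear map $X_j$ from $\Sec(A)$ to the vector fields of weight $-j$ on $F$, and put $X_j=0$ for $j>k$. Consider the following conditions, for $j,m,n\in J$:
\begin{align}
X_j(fs)&=\textstyle\sum_{n\in J}f_n\,X_{n+j}(s),\tag{L1}\label{L1}\\
X_j(s)f_n&=(\rho(s)f)_{n-j},\tag{L2}\label{L2}\\
[X_j(s),X_m(s')]&=X_{j+m}([s,s']).\tag{L3}\label{L3}
\end{align}
If $A$ is Lie and all three hold, we call $F$ a \emph{$\T^JA$-space}. This is a homogeneous action of the Lie algebroid $\T^JA$ on $F$. A morphism of such spaces is a graded map over $\id_M$ which commutes with $\sharp$ and relates the fields $X_j(s)$.

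A higher algebroid in the sense of \cite{JR18} is a graded bundle $E$ with $E^1=A$, together with a homogeneous comorphism $\kappa\subset\T^kA\times\T E$ which reduces in order one to an algebroid structure on $A$. Being a comorphism over $\sharp:E\ra\T^kM$ means that $\kappa$ is the union of the graphs of linear maps $\kappa_v:(\T^kA)_{\sharp v}\ra\T_vE$, $v\in E$. By \eqref{eqn:module}, the formula
\[
X_j(s)(v)=\kappa_v\bigl((st^j)(\sharp v)\bigr)
\]
identifies homogeneous comorphisms with families $X_j$ satisfying \eqref{L1}. The almost Lie axiom says that $\T^k\rho\times\T\sharp$ maps $\kappa$ into the flip of $M$, which is \eqref{L2}. The Lie axiom says that $\kappa$ is a Lie subalgebroid of $\T^kA\times\T E$, which adds \eqref{L3} \cite[Proposition 4.9]{JR18}. So the definition can be stated as follows.

\begin{df}\label{def:ha}
Let $A$ be an almost Lie algebroid. An \emph{almost Lie higher algebroid of order $k$ over $A$} is a graded bundle $E$ of order $k$ with $E^1=A$, with $\sharp$ and $X_0,\dots,X_k$ satisfying \eqref{L1}, \eqref{L2} and
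\begin{equation}\tag{L0}\label{L0}
X_0(e_l)y^q=c^q_{il}\,y^i,\qquad X_1(e_l)y^q=\delta^q_l.
\end{equation}
It is \emph{Lie} if $A$ is Lie and \eqref{L3} holds.

A \emph{morphism} of higher algebroids is a graded bundle morphism $\Phi:E\ra E'$ such that $\T^k\Phi^1\times\T\Phi$ maps $\kappa$ into $\kappa'$. It is a morphism \emph{over $A$} if $\Phi^1=\id_A$. In that case the condition says that $\Phi$ commutes with $\sharp$ and relates the fields $X_j(s)$.
\end{df}

Note that \eqref{L0} and \eqref{L2} give $f_1=y^i\rho_if$. The failure of \eqref{L3} is measured by the \emph{curvature}
\[
R(st^j,s't^m)=[X_j(s),X_m(s')]-X_{j+m}([s,s']).
\]
By \eqref{L1} and \eqref{L2} it is tensorial. So at each $v\in E$ it is a skew form $R_v$ on $(\T^kA)_{\sharp v}$ with values in $\T_vE$.

\paragraph{Prolongations.}
We recall \cite[Theorem 4.2 and Proposition 4.3]{JR13}. The bundle $\Ak\subset\T^{k-1}A$ consists of the $(k-1)$-jets of admissible curves, that is, of curves $a(t)$ over $\gamma(t)$ with $\dot\gamma=\rho(a)$. Its anchor is $\sharp(\jet{k-1}a)=\jet k\gamma$. Define coordinates $y^i_j$ of weight $j$ by
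\[
t\,a^i(t)\equiv\sum_{j=1}^ky^i_jt^j\pmod{t^{k+1}}.
\]
Admissibility reads
\begin{equation}\label{eqn:adm}
wf_w=\sum_{j\geq1}y^i_j\,(\rho_if)_{w-j}.
\end{equation}

The relation $\kappa^{[k]}$ is the restriction of the composition of $\T^{k-1}\kappa^{[1]}$ with the flip $\T^{k-1}\T A\ra\T\T^{k-1}A$. It relates $\jet kb$, for a curve $b(t)\in A_{\gamma(t)}$, to the variation
\begin{equation}\label{eqn:var}
\delta\gamma=\rho(b),\qquad\delta a^q=\dot b^q+c^q_{il}(\gamma)\,a^ib^l\pmod{t^k}.
\end{equation}
We write $Y_m$ for the lifts $X_m$ on $\Ak$. Taking $b=t^me_l$ in \eqref{eqn:var} gives
\begin{equation}\label{eqn:Y}
Y_m(e_l)\,y^q_w=m\,\delta^q_l\delta_{mw}+\sum_{n+j+m=w}(c^q_{il})_n\,y^i_j.
\end{equation}

Equivalently, $Y_m(s)$ is the restriction to $\Ak$ of the field $s^{\mathrm c}t^m+m\,s^{\mathrm v}t^{m-1}$ on $\T^{k-1}A$. Here $s^{\mathrm c}$ and $s^{\mathrm v}$ are the complete and the vertical lift of $s$ to $A$. If $A$ is Lie, then $[s^{\mathrm c},s'^{\mathrm c}]=[s,s']^{\mathrm c}$, $[s^{\mathrm c},s'^{\mathrm v}]=[s,s']^{\mathrm v}$ and $[s^{\mathrm v},s'^{\mathrm v}]=0$. These identities give \eqref{L3}, so $\Ak$ is Lie.

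On the bundle $E_\varphi$ of Example \ref{ex:main}, the field $X_j(s)$ has component $Y_j(\varphi s)$ on $B^{[k]}$. Its component on $A$ is $s^{\mathrm c}$ for $j=0$, $s^{\mathrm v}$ for $j=1$, and zero otherwise.

\paragraph{Linear data.}
\begin{df}\label{def:lin}
A \emph{linear datum} for a Lie algebroid $A$ is a $\T A$-space of order one, that is, a vector bundle $C\ra M$ with a linear action of $\T A$.
\end{df}

Appendix \ref{app:lin} explains why these are the objects which appear in \cite{R24}.

Let $F$ be a $\T^JA$-space and $0<j\in J$. On $\OO_j(F)$, both $X_0(s)$ and $X_j(s)$ descend to the quotient by decomposables. Modulo decomposables, $f\mapsto f_j$ is a derivation, and
\[
X_0(fs)z\equiv fX_0(s)z+f_jX_j(s)z\qquad\text{for }z\in\OO_j(F).
\]
Hence $X_0$, $X_j$ and $f_j$ induce operations satisfying \eqref{L1}--\eqref{L3} in order one. They make $C_j(F)$ a linear datum.

In particular we have vector bundle maps
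\[
\pa_j:A\lra C_j(F),\qquad\langle z,\pa_js\rangle=X_j(s)z.
\]
The definition of $\pa_j$ uses only \eqref{L1}, so it makes sense in the almost Lie case too.

\paragraph{Algebras of forms.}
Let $A$ be Lie, and let $\Omega=\Sec(\bigwedge A^*)$ with its differential. For a $\T^JA$-space $F$, let $\B(F)$ be the algebra of fibrewise polynomial forms on the action algebroid $\sharp^*\T^JA\ra F$. It is graded by degree and by weight. Subscripts will denote weights, and $\B(F)_0=\Omega$.

Locally $\B(F)$ is the exterior algebra over $\OO(F)$ on the coframe $\theta^i_j$, $j\in J$, dual to $e_it^j$. The form $\theta^i_j$ has degree $1$ and weight $j$. The differential preserves weights and is given by
\begin{equation}\label{eqn:d}
\dd z=\sum_{j\in J}\theta^i_j\,X_j(e_i)z,\qquad
\dd\theta^q_w=-\tfrac12\sum_{n+j+m=w}(c^q_{il})_n\,\theta^i_j\theta^l_m.
\end{equation}
The manifold $\T^JM$ is itself a $\T^JA$-space, and $\sharp$ induces a morphism $\psi_F:\B(\T^JM)\ra\B(F)$. We abbreviate ``weighted differential graded-commutative algebra'' to \emph{dga}.

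\begin{lem}\label{lem:dict}
The functor $F\mapsto(\B(F),\psi_F)$ is an anti-equivalence between $\T^JA$-spaces and pairs $(\B,\psi)$ of the following kind:
\begin{itemize}
\item $\B$ is a dga whose degree-zero part is $\OO(F)$ for a graded bundle $F\ra M$ of order $k$;
\item $\psi:\B(\T^JM)\ra\B$ is a dga morphism which is the identity on $C^\infty(M)$;
\item locally, $\B$ is the exterior algebra over $\OO(F)$ on the elements $\psi(\theta^i_j)$.
\end{itemize}
Morphisms of pairs are dga morphisms commuting with $\psi$.
\end{lem}

\begin{proof}
This is the correspondence of \cite{Vai}, applied to action algebroids. Given a pair, $\psi$ in degree zero defines $\sharp$. The last condition identifies $\B$ with the algebra of polynomial forms on $\sharp^*\T^JA$. Define $X_j(s)z$ as the contraction of $\dd z$ with $st^j$. Then \eqref{eqn:module} gives \eqref{L1}. The identity $\dd\psi=\psi\dd$ gives \eqref{L2} and the second formula in \eqref{eqn:d}. Finally $\dd^2z=0$ gives \eqref{L3}.

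An algebra morphism commuting with $\psi$ is determined by its degree-zero part. By \eqref{eqn:d}, it commutes with $\dd$ exactly when that part intertwines the fields $X_j(s)$.
\end{proof}

\section{Prolongations among higher algebroids}\label{sec:prol}

In this section $A$ is an almost Lie algebroid and $(E,\kappa)$ is an almost Lie higher algebroid of order $k$ over $A$.

\paragraph{The canonical map.}
For a point of $\Ak$ represented by an admissible curve $a(t)$, put
\[
\eps(a)=\jet k\bigl(t\,a(t)\bigr)=\sum_{j\geq1}y^i_j(a)\cdot(e_it^j)(\sharp a)\ \in\ \T^kA.
\]
For $b=ta$, formula \eqref{eqn:var} gives $\delta\gamma(0)=0$ and $\delta y^i_j=jy^i_j$, because $c^q_{il}$ is skew. Hence
\begin{equation}\label{eqn:euler}
\bigl(\eps(a),\Delta(a)\bigr)\in\kappa^{[k]}.
\end{equation}

\begin{lem}\label{lem:theta}
For each $a\in\Ak$ there is exactly one point $\Theta(a)\in E$ such that
\begin{equation}\label{eqn:theta}
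\bigl(\eps(a),\Delta(\Theta(a))\bigr)\in\kappa.
\end{equation}
The map $\Theta:\Ak\ra E$ is a graded bundle morphism. It commutes with $\sharp$ and is the identity on $A$. For every local function $z$ of weight $w$ on $E$,
\begin{equation}\label{eqn:rec}
w\,\Theta^*z=\sum_{j\geq1}y^i_j\,\Theta^*\bigl(X_j(e_i)z\bigr).
\end{equation}
\end{lem}

\begin{proof}
Condition \eqref{eqn:theta} says that $\sharp\Theta(a)=\sharp a$ and that \eqref{eqn:rec} holds at $a$ for all graded coordinates $z$. In particular $\Theta(a)$ lies over the same point of $M$ as $a$.

The function $X_j(e_i)z$ has weight $w-j<w$. So \eqref{eqn:rec} determines the fibre coordinates of $\Theta(a)$ recursively, and $\Theta^*z$ is a polynomial of weight $w$. Both sides of \eqref{eqn:rec} are tangent vectors at $\Theta(a)$ applied to $z$. The formula therefore holds for all homogeneous $z$.

It remains to check the condition on $\sharp$. Suppose that $\Theta^*f_n=f_n$ for all $f$ and all $n<w$. By \eqref{eqn:rec}, \eqref{L2} and \eqref{eqn:adm},
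\[
w\,\Theta^*f_w=\sum_{j\geq1}y^i_j(\rho_if)_{w-j}=wf_w.
\]
So $\sharp\Theta=\sharp$ by induction. Finally, \eqref{L0} gives $\Theta^*y^i=y^i_1$.
\end{proof}

The canonical map is due to Rotkiewicz \cite{R24}, who obtains it by applying a linearisation functor to $\kappa$. We do not repeat that construction, and use \eqref{eqn:theta} as the definition; see Remark \ref{rem:same}.

\paragraph{The universal property.}

\begin{thm}\label{thm:theta}
Let $E$ be an almost Lie higher algebroid over $A$, of any order $k$.
\begin{enumerate}[(i)]
\item Every morphism $\Ak\ra E$ over $A$ equals $\Theta$.
\item The map $\Theta$ is a morphism if and only if
\begin{equation}\label{eqn:radial}
R_{\Theta(a)}\bigl(\eps(a),\,\cdot\,\bigr)=0\qquad\text{for all }a\in\Ak.
\end{equation}
\end{enumerate}
In particular, $\Theta$ is a morphism for every Lie higher algebroid.
\end{thm}

\begin{proof}
(i) A morphism $\Phi$ over $A$ relates the Euler fields. So it maps the pair \eqref{eqn:euler} to $(\eps(a),\Delta(\Phi(a)))\in\kappa$, and Lemma \ref{lem:theta} gives $\Phi=\Theta$.

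(ii) Fix $m$ and $l$. Write $X=X_m(e_l)$ and $Y=Y_m(e_l)$, and put
\[
Dz=Y\Theta^*z-\Theta^*Xz.
\]
The map $\Theta$ is a morphism exactly when $D=0$ for all $m$ and $l$. By \eqref{L2}, $D$ vanishes in weight zero.

Let $z$ have weight $w$. Apply $Y$ to \eqref{eqn:rec}:
\begin{equation}\label{eqn:step}
w\,Y\Theta^*z=\sum_{n\geq1}(Yy^q_n)\,\Theta^*X_n(e_q)z+\sum_{j\geq1}y^i_j\,\Theta^*XX_j(e_i)z+\sum_{j\geq1}y^i_j\,D\bigl(X_j(e_i)z\bigr).
\end{equation}
By \eqref{eqn:Y}, \eqref{L1} and $\sharp\Theta=\sharp$, the first sum equals
\[
m\,\Theta^*Xz+\sum_{j\geq1}y^i_j\,\Theta^*X_{j+m}([e_i,e_l])z.
\]
In the second sum substitute
\[
XX_j(e_i)=X_j(e_i)X-X_{j+m}([e_i,e_l])-R(e_it^j,e_lt^m),
\]
and apply \eqref{eqn:rec} to the function $Xz$, which has weight $w-m$. The second sum becomes
\[
(w-m)\,\Theta^*Xz-\sum_{j\geq1}y^i_j\,\Theta^*X_{j+m}([e_i,e_l])z-\sum_{j\geq1}y^i_j\,\Theta^*R(e_it^j,e_lt^m)z.
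\]
The bracket terms cancel, and \eqref{eqn:step} turns into
\[
w\,Dz=\sum_{j\geq1}y^i_j\,D\bigl(X_j(e_i)z\bigr)-\sum_{j\geq1}y^i_j\,\Theta^*R(e_it^j,e_lt^m)z.
\]
At a point $a$, the last sum is the vector $R_{\Theta(a)}(\eps(a),e_lt^m)$ applied to $z$. If \eqref{eqn:radial} holds, then $D=0$ by induction on $w$. Conversely, if $D=0$, then the last sum vanishes for all $z$, which is \eqref{eqn:radial}.
\end{proof}

\begin{rem}\label{rem:same}
For Lie higher algebroids the conclusion does not depend on how the canonical map is defined. Let $E\mapsto\Theta'_E$ be any construction of maps $\Ak\ra E$ which is natural under morphisms over $A$ and gives the identity for $E=\Ak$. Naturality under the morphism $\Theta:\Ak\ra E$ yields $\Theta'_E=\Theta\circ\Theta'_{\Ak}=\Theta$.
\end{rem}

We can now state the converse of the main theorem of \cite{JR13}.

\begin{cor}\label{cor:char}
An almost Lie higher algebroid $E$ is isomorphic over $A$ to $\Ak$ if and only if it satisfies \eqref{eqn:radial} and the maps $\pa_2,\dots,\pa_k$ are isomorphisms. The isomorphism is then unique. For Lie $E$, only the condition on the $\pa_j$ is needed.
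\end{cor}

\begin{proof}
By Theorem \ref{thm:theta}, an isomorphism exists exactly when \eqref{eqn:radial} holds and $\Theta$ is invertible. Modulo decomposables, \eqref{eqn:rec} reads $w\,\Theta^*z\equiv y^i_w\langle z,\pa_we_i\rangle$. Now use (T).
\end{proof}

\begin{cor}\label{cor:adjoint}
Let $E$ be a Lie higher algebroid over $A$. Every algebroid morphism $\varphi:B\ra A$, over any base map, extends to a unique morphism of higher algebroids $B^{[k]}\ra E$.
\end{cor}

\begin{proof}
An algebroid morphism preserves admissible curves and the order-one relations. Since flips are natural, $\T^{k-1}\varphi$ restricts to a morphism $\varphi^{[k]}:B^{[k]}\ra\Ak$. So $\Theta\circ\varphi^{[k]}$ is an extension.

Any extension $\Phi$ maps the pair \eqref{eqn:euler} at $b\in B^{[k]}$ to $(\eps(\varphi^{[k]}b),\Delta(\Phi b))\in\kappa$. By Lemma \ref{lem:theta}, $\Phi b=\Theta(\varphi^{[k]}b)$.
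\end{proof}

\begin{rem}\label{rem:var}
Let $E$ be Lie, let $L:E\ra\R$ be a Lagrangian, and let $a^k(t)$ be an admissible path in $\Ak$. By Theorem \ref{thm:theta}, $\T\Theta$ maps the variation of $a^k$ generated by a curve $b$ to the variation of $\Theta\circ a^k$ generated by $b$. So the first variation of the action of $L$ along $\Theta\circ a^k$ is given by the force and the momentum of $L\circ\Theta$, as computed in \cite[Section 5]{JR13}.
\end{rem}

\section{The structure of Lie higher algebroids}\label{sec:class}

From now on $A$ is a Lie algebroid, and morphisms of higher algebroids are taken over $A$.

\subsection{Reduction to the cusp}

\begin{df}\label{def:cusp}
A \emph{cusp space} of order $k$ is a $\Tc kA$-space with no coordinates of weight one. The \emph{slice} of a Lie higher algebroid $E$ is the graded subbundle $S=\{y^i=0\}\subset E$.
\end{df}

On the slice we have $f_1=0$. By \eqref{L0} and by weight, the fields $X_j(s)$ with $j\neq1$ are tangent to it. So the slice is a cusp space.

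\begin{thm}[Cusp reduction]\label{thm:cusp}
For every Lie algebroid $A$ and every $k$, taking the slice is an equivalence from the category of Lie higher algebroids of order $k$ over $A$ to the category of cusp spaces of order $k$. As a graded bundle, a Lie higher algebroid with slice $S$ is isomorphic to $A\times_MS$.
\end{thm}

We first show that the algebra of forms splits. Let $E$ be a Lie higher algebroid with slice $S$, and let $I\subset\B(E)$ be the ideal generated by $\B(E)_1$. Locally $I$ is generated by the $y^i$ and the $\theta^i_1$. It is preserved by $\dd$, and
\[
\B(E)/I=\B(S).
\]
Let $\U\subset\B(E)$ be the subalgebra generated by the elements of weight at most one. Locally $\U=\Omega[y^i,\theta^i_1]$. By \eqref{L0} and \eqref{eqn:d} it is a sub-dga which depends only on $A$.

\begin{lem}\label{lem:split}
There are isomorphisms of dgas
\[
\mu_E:\U\otimes_\Omega\B(S)\lra\B(E),
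\]
natural in $E$, which are the identity on $\U$ and induce the identity of $\B(S)$ modulo $I$.
\end{lem}

\begin{proof}
Fix, independently of $E$, a partition of unity $(\chi_\lambda)$ on $M$ subordinate to local frames $(e_{\lambda,i})$ of $A$. Let $y^i_\lambda$ be the dual coordinates. Let $\iota$ be the contraction of forms with the section
\[
\sum_\lambda\chi_\lambda\,y^i_\lambda\cdot e_{\lambda,i}\,t
\]
of $\sharp^*\T^kA$. It is a derivation of $\B(E)$ of degree $-1$ and weight $0$.

In a fixed frame write $e_{\lambda,i}=g^q_{\lambda,i}e_q$. By \eqref{eqn:module},
\[
\iota\theta^q_j=\sum_\lambda\chi_\lambda\,y^i_\lambda\,(g^q_{\lambda,i})_{j-1}.
\]
Hence $\iota\theta^q_0=0$, $\iota\theta^q_1=y^q$ and $\iota\B(E)\subset I$. The formula involves only the functions $y^i$ and $f_n$, so $\iota$ commutes with pull-backs by morphisms.

Put $\Lambda=\dd\iota+\iota\dd$. This derivation preserves degree and weight, commutes with $\dd$, vanishes on $\Omega$, and takes values in $I$. By \eqref{L0},
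\[
\dd y^q=\theta^q_1+c^q_{il}\,y^i\theta^l_0.
\]
So $\Lambda y^q=y^q$, and therefore $\Lambda\dd y^q=\dd y^q$. The elements $y^q$ and $\dd y^q$ generate $\B(E)_1$ over $\Omega$, so $\Lambda$ is the identity on $\B(E)_1$. For $u_1,\dots,u_n\in\B(E)_1$ and any $\omega\in\B(E)$ we get
\[
\Lambda(u_1\cdots u_n\,\omega)=n\,u_1\cdots u_n\,\omega+u_1\cdots u_n\,\Lambda\omega .
\]
As $\Lambda\omega\in I$, this shows that $\Lambda$ acts on $I^n/I^{n+1}$ as multiplication by $n$.

The ideal $I^{w+1}$ has no nonzero element of weight $w$. Hence the operator
\[
p_w=\prod_{n=1}^w\Bigl(1-\frac\Lambda n\Bigr)\quad\text{on }\B(E)_w
\]
annihilates $I\cap\B(E)_w$. It is the identity modulo $I$, and it is the identity on $\ker\Lambda$. Also $\Lambda p_w=p_w\Lambda=0$, since $\Lambda$ takes values in $I$. It follows that
\[
\B(E)=\ker\Lambda\oplus I.
\]
Now $\ker\Lambda$ is a sub-dga containing $\Omega$, and it projects isomorphically onto $\B(S)$. Let $\sigma:\B(S)\ra\ker\Lambda$ be the inverse of this projection, and put
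\[
\mu_E(u\otimes\omega)=u\,\sigma(\omega).
\]
This is a dga morphism. It is natural in $E$ because $\Lambda$ is. It fixes the generators $y^i$ and $\theta^i_1$. It sends each generator of weight at least two to the corresponding generator of $\B(E)$ plus an element of $I$, and in these weights the elements of $I$ are decomposable. By (T), $\mu_E$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
Consider the Lie higher algebroid $P=A\times_{\T M}\T^kM$ of Example \ref{ex:main}. Its slice is $\Tc kM$. By \eqref{L0} and \eqref{L2}, every Lie higher algebroid $E$ has a morphism $\pi:E\ra P$, whose components are the projection to $A$ and the map $\sharp$. It is clearly the only one. Its restriction to the slices is $\sharp:S\ra\Tc kM$.

We construct an inverse to the slice functor. For a cusp space $S$, put $\B=\U\otimes_\Omega\B(S)$, and let $\psi$ be the composition
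\[
\B(\T^kM)\xrightarrow{\ \psi_P\ }\B(P)\xrightarrow{\ \mu_P^{-1}\ }\U\otimes_\Omega\B(\Tc kM)\xrightarrow{\ \id\otimes\psi_S\ }\U\otimes_\Omega\B(S).
\]
The degree-zero part of $\B$ is $\OO(A\times_MS)$. We have $\psi(\theta^i_j)=\theta^i_j$ for $j\leq1$, and $\psi(\theta^i_j)\equiv1\otimes\theta^i_j$ modulo decomposables for $j\geq2$. By (T), $\B$ is locally the exterior algebra over $\OO(A\times_MS)$ on the elements $\psi(\theta^i_j)$.

Lemma \ref{lem:dict} now makes $A\times_MS$ a $\T^kA$-space, which we call $\Ind S$. In weights zero and one, $\B$ and $\psi$ are those of $\U$. So \eqref{L0} holds, and $\Ind S$ is a Lie higher algebroid over $A$. The construction is functorial in $S$.

Divide $\B$ by the ideal generated by its weight-one part. The quotient is $\B(S)$, and $\psi$ induces $\psi_S$, because $\mu_P$ is the identity modulo $I$. So the slice of $\Ind S$ is $S$.

Conversely, let $E$ have slice $S$. Naturality of $\mu$ under $\pi$ says that $\mu_E\circ(\id\otimes\psi_S)=\pi^*\circ\mu_P$. Hence
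\[
\mu_E\circ\psi=\pi^*\circ\psi_P=\psi_E.
\]
By Lemma \ref{lem:dict}, $\mu_E$ defines an isomorphism $E\simeq\Ind S$ over $A$, natural in $E$.
\end{proof}

The slice functor commutes with reduction to lower order. It also preserves the linear data $C_j$ for $j\geq2$, since $I$ is decomposable in these weights.

\subsection{Classification}

Let $k\geq2$. Fix a Lie higher algebroid $E'$ of order $k-1$ over $A$, with slice $S'$, and a linear datum $C$. An \emph{extension} of $E'$ by $C$ is a Lie higher algebroid $E$ of order $k$ together with isomorphisms $E^{k-1}\simeq E'$ and $C_k(E)\simeq C$. Isomorphisms of extensions must respect these identifications.

Every Lie higher algebroid arises from $A$ by $k-1$ successive extensions. So it is enough to classify extensions. Forgetting the identifications amounts to passing to the orbits of $\operatorname{Aut}(E')\times\operatorname{Aut}(C)$.

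\paragraph{The complex and the obstruction.}
We use three differential graded $\Omega$-modules:
\[
\V=\B(C)_1,\qquad\TT=\B(\T M)_1,\qquad\NN=\B(S')_k.
\]
In the first two, $C$ and $\T M$ are regarded as linear data. The module $\TT$ is the coadjoint representation of $A$. The module $\V$ is dual to the representation on $A\ra C$. The map $\psi_C$ restricts to a morphism $\phi:\TT\ra\V$ (see Appendix \ref{app:lin}).

Locally, $\V$ is free over $\Omega$ on the linear coordinates of $C$, in degree $0$, and on the $\theta^i_1$, in degree $1$. The same holds for $\TT$ with $\T M$ in place of $C$, and $\phi(\theta^i_1)=\theta^i_1$.

On $\Omega$-linear maps of degree $n$ we use the differential $\delta\xi=\dd\xi-(-1)^n\xi\dd$. Define a complex $(\FF,D)$ by
\begin{equation}\label{eqn:cone}
\FF^n=\Hom^n_\Omega(\V,\NN)\oplus\Hom^{n-1}_\Omega(\TT,\NN),\qquad D(\zeta,\eta)=(\delta\zeta,\ \zeta\phi-\delta\eta).
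\end{equation}

Let $S$ be a cusp space of order $k$ with $S^{k-1}=S'$ and $C_k(S)=C$. The decomposable elements of $\B(S)_k$ form the submodule $\NN$. Modulo decomposables, the formulas \eqref{eqn:d} in weight $k$ are those of $\B(C)$ in weight one, with $\theta^i_k$ in place of $\theta^i_1$. The same is true of the rules for a change of frame. So we have an exact sequence of differential graded modules
\begin{equation}\label{eqn:ses}
0\lra\NN\lra\B(S)_k\lra\V\lra0.
\end{equation}
Put $\W=\B(\Tc kM)$ and $\W'=\B(\Tc{k-1}M)$. For $S=\Tc kM$ the sequence becomes
\begin{equation}\label{eqn:sesW}
0\lra\W'_k\lra\W_k\lra\TT\lra0.
\end{equation}
The morphism $\psi_S$ maps \eqref{eqn:sesW} to \eqref{eqn:ses}. It induces $\psi_{S'}$ on the left and $\phi$ on the right.

The quotients are locally free, so a partition of unity splits both sequences as sequences of graded $\Omega$-modules. Fix a splitting $\tau:\TT\ra\W_k$ and define
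\begin{equation}\label{eqn:obs}
o=\psi_{S'}\circ(\dd\tau-\tau\dd)\ \in\ \Hom^1_\Omega(\TT,\NN).
\end{equation}
This is a cocycle, and a change of $\tau$ changes it by a coboundary. Its class $[o]$ depends only on $E'$.

\begin{thm}[Classification]\label{thm:class}
Let $A$ be a Lie algebroid, $E'$ a Lie higher algebroid of order $k-1\geq1$ over $A$, and $C$ a linear datum.
\begin{enumerate}[(i)]
\item An extension of $E'$ by $C$ exists if and only if $[o]$ lies in the image of
\[
\phi^*:H^1\bigl(\Hom_\Omega(\V,\NN)\bigr)\lra H^1\bigl(\Hom_\Omega(\TT,\NN)\bigr).
\]
\item The isomorphism classes of extensions are in bijection with
\[
\bigl\{(\zeta,\eta)\in\FF^1:\ D(\zeta,\eta)=(0,o)\bigr\}\big/D\FF^0.
\]
If this set is not empty, it is an affine space over $H^1(\FF)$.
\item For $k\geq3$, the module $\NN$ and the cocycle $o$ depend only on the reduction of $E'$ to order $k-2$. Put $\V_j=\B(C_j(E'))_1$. Then $\NN$ has a finite filtration by differential graded submodules whose associated graded module is
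\[
\bigoplus_{2m_2+\dots+(k-2)m_{k-2}=k}\Sym^{m_2}_\Omega\V_2\otimes_\Omega\dots\otimes_\Omega\Sym^{m_{k-2}}_\Omega\V_{k-2}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:cusp} we may classify instead the extensions $S$ of the cusp space $S'$ by $C$. We prove (ii) in three steps.

\smallskip
\emph{From an extension to a solution.} Choose a splitting $\varsigma:\V\ra\B(S)_k$ of \eqref{eqn:ses}, and put
\begin{equation}\label{eqn:zeta}
\zeta=\dd\varsigma-\varsigma\dd,\qquad\eta=\varsigma\phi-\psi_S\tau.
\end{equation}
Both maps take values in $\NN$. We have $\delta\zeta=0$. Since $\phi$ and $\psi_S$ commute with $\dd$, we also have $\delta\eta=\zeta\phi-o$. So $D(\zeta,\eta)=(0,o)$.

By (T), the splittings give isomorphisms of algebras
\[
\B(S)\simeq\B(S')\otimes_\Omega\Sym_\Omega\V,\qquad\W\simeq\W'\otimes_\Omega\Sym_\Omega\TT,
\]
where $\V$ and $\TT$ are placed in weight $k$. Let $\dd_\V$ be the differential of $\V$. In these terms $\dd$ and $\psi=\psi_S$ extend those of $S'$ by
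\begin{equation}\label{eqn:build}
\dd v=\dd_\V v+\zeta v,\qquad\psi(\tau u)=\phi u-\eta u\qquad(v\in\V,\ u\in\TT).
\end{equation}

\smallskip
\emph{From a solution to an extension.} Take any $(\zeta,\eta)\in\FF^1$. On $\B=\B(S')\otimes_\Omega\Sym_\Omega\V$, the formulas \eqref{eqn:build} define a derivation $\dd$ extending that of $\B(S')$, and an algebra morphism $\psi:\W\ra\B$ extending $\psi_{S'}$. On the new generators,
\[
\dd^2v=(\delta\zeta)v,\qquad(\dd\psi-\psi\dd)(\tau u)=(\zeta\phi-\delta\eta-o)u.
\]
So $\B$ is a dga and $\psi$ is a dga morphism exactly when $D(\zeta,\eta)=(0,o)$.

The degree-zero part of $\B$ is $\OO(S'\times_MC)$, with $C$ in weight $k$. Modulo decomposables, $\psi(\theta^i_k)$ is the generator $\theta^i_1$ of $\V$. By (T) and Lemma \ref{lem:dict}, a solution makes $S'\times_MC$ a cusp space. It is an extension of $S'$ by $C$, and for the obvious splitting \eqref{eqn:zeta} returns $(\zeta,\eta)$.

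\smallskip
\emph{Isomorphisms.} The splitting $\varsigma$ can be changed by an arbitrary $\nu\in\Hom^0_\Omega(\V,\NN)$. This changes $(\zeta,\eta)$ by $(\delta\nu,\nu\phi)=D(\nu,0)$. An isomorphism of extensions carries splittings to splittings and preserves \eqref{eqn:zeta}. Conversely, by \eqref{eqn:build}, two extensions having the same $(\zeta,\eta)$ for some splittings are isomorphic. So isomorphism classes correspond to solutions modulo the elements $D(\nu,0)$.

These elements exhaust $D\FF^0$. Indeed, $\NN$ has no part of negative degree. So an $\Omega$-linear map of degree $-1$ from $\V$ or $\TT$ to $\NN$ kills the generators of degree zero. It amounts to a bundle map from $A^*$ to the degree-zero part of $\NN$, given by its values on the $\theta^i_1$. As $\phi(\theta^i_1)=\theta^i_1$, every $\lambda\in\Hom^{-1}_\Omega(\TT,\NN)$ equals $\lambda'\phi$ for some $\lambda'\in\Hom^{-1}_\Omega(\V,\NN)$. Then
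\[
D(\nu,\lambda)=D(\nu-\delta\lambda',0).
\]
This proves (ii).

\smallskip
A solution exists exactly when $o$ is cohomologous to $\zeta\phi$ for some cocycle $\zeta$. This is (i).

For (iii), note that the generators of $\B(S')$ over $\Omega$ have weights between $2$ and $k-1$. A monomial of weight $k$ has at least two factors, so each factor has weight at most $k-2$. The same applies to $\W'_k$. This gives the first claim. For the second, filter $\NN$ by the powers of the ideal of elements of positive weight. This ideal is preserved by $\dd$, and its quotient by its square is $\bigoplus_j\V_j$.
\end{proof}

\paragraph{Low orders.}
For $k=4$ and $k=5$ we have $\NN=\Sym^2_\Omega\V_2$ and $\NN=\V_2\otimes_\Omega\V_3$, respectively. For $k=2$ and $k=3$ we have $\NN=0$, and the answer is purely linear.

\begin{cor}\label{cor:three}
The functor $E\mapsto(C_2(E),C_3(E))$ is an equivalence from the category of Lie higher algebroids of order three over $A$ to the category of pairs of linear data. Likewise, $E\mapsto C_2(E)$ is an equivalence in order two. So a Lie higher algebroid of order three is the same as a pair of Lie higher algebroids of order two over the same $A$.
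\end{cor}

\begin{proof}
For a cusp space $S$ there are no nonzero decomposables in $\B(S)_2$ or $\B(S)_3$. So in order three there is a canonical isomorphism of dgas
\[
\B(S)=\Sym_\Omega\V_2\otimes_\Omega\Sym_\Omega\V_3,
\]
under which $\psi_S$ is the tensor product of the maps $\psi_{C_2}$ and $\psi_{C_3}$. Any two linear data can be combined in this way, and morphisms respect the two factors. In order two only the first factor is present. Now apply Lemma \ref{lem:dict} and Theorem \ref{thm:cusp}.
\end{proof}

The statement in order two is the main theorem of \cite{R24}.

\subsection{Integration}

Call a Lie higher algebroid $E$ \emph{integrable} if its relation $\kappa$ is integrable as a Lie algebroid. This algebroid is the action algebroid $\sharp^*\T^kA\ra E$.

Suppose that $A$ is integrable. Let $\G$ be a Lie groupoid with $1$-connected source fibres integrating $A$, with source $\alpha$ and target $\beta$. For a curve $g(u)$ in a source fibre, let $\RR(\jet1g)=\jet1\bigl(g(u)g(0)^{-1}\bigr)\in A$ be its right-translated velocity.

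The Lie groupoid $\T^k\G\rightrightarrows\T^kM$ has Lie algebroid $\T^kA$, by means of the flip. Its source fibres are towers of affine bundles over those of $\G$, so they are $1$-connected. It contains the Lie subgroupoid $\Tc k\G\rightrightarrows\Tc kM$.

\begin{thm}\label{thm:int}
A Lie higher algebroid $E$ over $A$ is integrable if and only if $A$ is. In that case, with $\G$ as above and $S$ the slice of $E$, the following hold.
\begin{enumerate}[(i)]
\item The action of $\T^kA$ on $E$ integrates to a unique action of $\T^k\G$. The subgroupoid $\Tc k\G$ preserves $S$.
\item The map
\[
r:Q=\{(g,v)\in\T^k\G\times S:\ \T^k\alpha(g)=\sharp v\}\lra E,\qquad r(g,v)=g\cdot v,
\]
is a surjective submersion. Its fibres are the orbits $\{(gh^{-1},h\cdot v)\}$ of $\Tc k\G$. Thus $E\simeq Q/\Tc k\G$.
\item The relation $\kappa$ is the reduction of the flip of $\G$. It consists of the pairs
\[
\Bigl(\jet k_t\,\RR(\jet1_uH),\ \ \jet1_u\,r(\jet k_tH,v)\Bigr),
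\]
where $v\in S$ and $H(t,u)\in\G$ is such that $\alpha(H(t,u))$ is independent of $u$ and has $k$-jet $\sharp v$. All jets are taken at $0$.
\end{enumerate}
\end{thm}

\begin{proof}
The fields $X_0(s)$ are tangent to the zero section $M\subset E$, and on it $f_n=0$ for $n>0$. So along $M$ the sections $st^0$ span a subalgebroid of $\sharp^*\T^kA$ isomorphic to $A$. By Theorem \ref{thm:quoted}(a), if $E$ is integrable then so is $A$. The converse follows from (i), since the action groupoid integrates the action algebroid.

(i) By Theorem \ref{thm:quoted}(b) we must check completeness. Let $\xi=\sum_j\xi^i_j\,e_it^j$ be a section of $\T^kA$ whose anchor is complete. By \eqref{L2}, an integral curve of the corresponding field on $E$ projects to an integral curve $n(u)$ in $\T^kM$, and $n(u)$ is defined for all $u$. While the base point of $n(u)$ stays in a chart, the fibre coordinates $z$ of $E$ satisfy
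\[
\dot z=\sum_j\xi^i_j(n(u))\,X_j(e_i)z.
\]
For $z$ of weight $w$, the right-hand side is linear in the coordinates of weight $w$, plus a polynomial in those of lower weight. Its coefficients are smooth functions of $u$. By induction on $w$, the solution cannot blow up in finite time. So the action is complete and integrates.

The integrated action is computed by lifting paths. Hence the projection $E\ra A$ is equivariant along $\T^k\G\ra\T\G$. The action of $\T\G$ on $A$ is
\[
\jet1g\cdot\jet1h=\jet1\bigl(g(t)h(t)g(0)^{-1}\bigr),
\]
where $h$ is a curve in a source fibre starting at a unit. Indeed, the derivative of this action is the reduced flip, which is the order-one relation of $A$ by \cite[Theorem 3.4]{JR13}. Taking $\jet1h=0$, we get
\begin{equation}\label{eqn:zero}
\jet1g\cdot0=\RR(\jet1g)\qquad\text{whenever }\T\alpha(\jet1g)=0.
\end{equation}
The map $\RR$ is injective on each fibre. So for $(g,v)\in Q$ we conclude that
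\begin{equation}\label{eqn:stab}
g\cdot v\in S\iff g\in\Tc k\G.
\end{equation}
This completes (i).

(ii) If $g\cdot v=g'\cdot v'$, then $h=g'^{-1}g$ maps $v$ to $v'$, and $h\in\Tc k\G$ by \eqref{eqn:stab}. This identifies the fibres.

For surjectivity take $v'\in E$ lying over $a\in A_x$. The first-order part of $\sharp v'$ is $\rho(a)=\T\beta(a)$, and $\beta$ is a submersion. So there is a curve $g(t)$ with
\[
g(0)=1_x,\qquad\dot g(0)=a,\qquad\jet k(\beta\circ g)=\sharp v'.
\]
By \eqref{eqn:zero}, $\jet1g\cdot0=a$. Hence $(\jet kg)^{-1}\cdot v'$ projects to $0\in A$, so it lies in $S$.

At a point $(1,v)$ of $Q$, the image of $\T r$ contains $\T_vS$ and the vectors $X_1(e_i)(v)$. These span $\T_vE$ by \eqref{L0}. A local bisection of $\T^k\G$ through $g$ acts on $Q$ and on $E$ by local diffeomorphisms commuting with $r$. So $r$ is a submersion at $(g,v)$ as well.

(iii) Put $G(t,u)=H(t,u)H(t,0)^{-1}$. Then $u\mapsto\jet k_tG$ is a curve in a source fibre of $\T^k\G$ starting at a unit. The flip identifies its velocity with $\jet k_t\RR(\jet1_uH)\in\T^kA$. Moreover,
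\[
r(\jet k_tH,v)=\jet k_tG\cdot r\bigl(\jet k_tH(t,0),v\bigr).
\]
Since $\kappa$ is the derivative of the action, the pair in (iii) belongs to $\kappa$. Every element of $\kappa$ arises in this way, because $r$ is onto and $\RR(\jet1_uH)$ can be any curve in $A$ over $\beta(H(t,0))$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Higher algebroids over a point}

Let $A=\g$ be a Lie algebra. A linear datum is then a $\g$-module $C$ with an equivariant map $\pa:\g\ra C$. We write the module structure as $s\cdot c$, and vector fields on a vector space as maps of that space to itself.

\paragraph{Order three.}
Take two linear data $(C_2,\pa_2)$ and $(C_3,\pa_3)$. On $E=\g\oplus C_2\oplus C_3$, with points $(a,c_2,c_3)$, put
\begin{align*}
X_0(s)&=\bigl([a,s],\ -s\cdot c_2,\ -s\cdot c_3\bigr),&
X_1(s)&=\bigl(s,\ \tfrac12\pa_2[a,s],\ \tfrac13\pa_3[a,[a,s]]\bigr),\\
X_2(s)&=\bigl(0,\ \pa_2s,\ \pa_3[a,s]\bigr),&
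X_3(s)&=\bigl(0,\ 0,\ \pa_3s\bigr).
\end{align*}
The relations \eqref{L3} involving $X_0$ express equivariance. The relation for $[X_1,X_1]$ follows from the Jacobi identity, and the others are immediate. So $E$ is a Lie higher algebroid with the given linear data. By Corollary \ref{cor:three}, every Lie higher algebroid of order three over a point is isomorphic to one of these.

\paragraph{Order four over a semisimple Lie algebra.}
Here the slice is $C_2\oplus C_3\oplus C_4$. The nonlinear part of $X_0$ is a $1$-cocycle of $\g$ with values in the quadratic maps $C_2\ra C_4$. By Whitehead's lemma, a change of coordinates removes it. The only remaining unknown is the bilinear map $b$ in
\[
X_2(s)=\bigl(\pa_2s,\ 0,\ b(s,c_2)\bigr).
\]
Condition \eqref{L3} says that $b:\g\otimes C_2\ra C_4$ is equivariant and that
\[
b(s',\pa_2s)-b(s,\pa_2s')=\pa_4[s,s'].
\]
The obstruction vanishes exactly when this linear equation has a solution. Two solutions give isomorphic extensions exactly when they differ by $(s,c)\mapsto q(\pa_2s,c)$ for an equivariant map $q:\Sym^2C_2\ra C_4$.

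\subsection{Sharpness of the results}

\paragraph{Linear data do not suffice beyond order three.}

\begin{prop}\label{prop:sharp}
Let $k\geq4$ and let $M$ be a point.
\begin{enumerate}[(a)]
\item Let $\g$ be non-abelian. No Lie higher algebroid of order $k$ over $\g$ has $C_2=\dots=C_{k-1}=0$ and $(C_k,\pa_k)=(\g,\id)$.
\item Let $\g=\R^n$ be abelian, and let $U$ and $Z$ be vector spaces. Each tuple of linear maps $L_1,\dots,L_n:U\ra Z$ defines a Lie higher algebroid of order $k$ over $\g$, whose linear data do not depend on the tuple. Two of them are isomorphic over $\g$ if and only if the tuples lie in one orbit of $\mathrm{GL}(U)\times\mathrm{GL}(Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The slice would have coordinates of weight $k$ only, hence no nonzero functions of weight $2$ or $k-2$. So $X_2=X_{k-2}=0$ on it. Then \eqref{L3} gives $X_k([s,s'])=0$, which contradicts $\pa_k=\id$.

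(b) Let $S=U\oplus Z$, with $U$ in weight $k-2$ and $Z$ in weight $k$. Put $X_2(e_i)(u,z)=(0,L_iu)$, and let all other $X_j$ vanish. These fields commute, so $S$ is a cusp space. In its linear data all module structures and all maps $\pa_j$ are zero.

A graded automorphism of $S$ has the form $(u,z)\mapsto(gu,hz+q(u))$, where $q$ is quadratic for $k=4$ and zero otherwise. It replaces $L_i$ by $hL_ig^{-1}$. Now apply Theorem \ref{thm:cusp}.
\end{proof}

For $n\geq2$, part (b) gives continuous families. For $n\geq3$ it contains the wild problem of classifying the representations of the $n$-Kronecker quiver. So one cannot expect to replace the cohomological invariants of Theorem \ref{thm:class} by a list of normal forms.

\paragraph{The almost Lie axioms do not imply \eqref{eqn:radial}.}
Let $\g=\R^2$ be abelian, and let $E=\g\oplus\R$ with an extra coordinate $z$ of weight two. Put
\[
X_1(e_1)=\pa_{y^1},\qquad X_1(e_2)=\pa_{y^2}+y^1\pa_z,
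\]
and let all other $X_j$ vanish. This is an almost Lie higher algebroid of any order $k\geq2$ over a Lie algebra. We have $R(\eps,e_2t)=y^1_1\,\pa_z\neq0$. By Theorem \ref{thm:theta}, there is no morphism $\g^{[k]}\ra E$ over $\g$.

\paragraph{Example \ref{ex:main} revisited.}
For $E_\varphi=A\times_BB^{[k]}$ and $j\geq2$, take $y^i_j/j$ as the coordinates of weight $j$ on $B^{[k]}$. Formulas \eqref{eqn:adm} and \eqref{eqn:Y} show that every $C_j$ is the bundle $B$, with $\T A$ acting through $\T\varphi$ and with $\pa_j=\varphi$. By Theorem \ref{thm:theta}(i), $\Theta(a)=(a(0),\varphi^{[k]}a)$. By Corollary \ref{cor:char}, for $k\geq2$ the bundle $E_\varphi$ is a prolongation exactly when $\varphi$ is an isomorphism.

Now let the target vary with the weight. Any two morphisms $A\ra B_2$ and $A\ra B_3$ over $\id_M$ give linear data. By Corollary \ref{cor:three} they belong to a Lie higher algebroid of order three, unique up to isomorphism, even if there is no map between $B_2$ and $B_3$ compatible with them. Proposition \ref{prop:sharp}(a) shows that the corresponding statement is false in every higher order.

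\appendix

\section{Linear data and representations up to homotopy}\label{app:lin}

Let $C$ be a linear datum. The field $X_1(s)$ is the vertical lift of $\pa s$ for a bundle map $\pa:A\ra C$. The linear field $X_0(s)$ defines an operator $\square_s$ on $\Sec(C)$, with symbol $\rho(s)$, by $[X_0(s),c^{\mathrm v}]=(\square_sc)^{\mathrm v}$. In these terms \eqref{L1}--\eqref{L3} read
\begin{gather*}
\square_{fs}c=f\,\square_sc-(\sharp c)(f)\,\pa s,\qquad\sharp\pa=\rho,\qquad\sharp\,\square_sc=[\rho(s),\sharp c],\\
\square_s\pa s'=\pa[s,s'],\qquad[\square_s,\square_{s'}]=\square_{[s,s']}.
\end{gather*}

The action algebroid $\sharp^*\T A\ra C$ is a VB-algebroid over $A$ with core $A$. Its projection to $\T A$ is a VB-algebroid morphism which is the identity on $A$ and on the core. Conversely, any such morphism is a fibrewise isomorphism over its base map $C\ra\T M$, so it comes from a linear action. These morphisms are the objects by which Lie higher algebroids of order two are classified in \cite{R24}.

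A choice of a linear connection on $A$ turns such a morphism into a representation up to homotopy on $A\ra C$ with a morphism to the adjoint representation $A\ra\T M$ \cite{AC,GSM,R24}. The modules $\V$ and $\TT$ are the duals of these two representations, written without choosing a connection \cite{Meh}. So the groups in Theorem \ref{thm:class} are cohomology groups of $A$ with coefficients in representations up to homotopy.

\section{Integration of actions}\label{app:int}

An action of a Lie algebroid on a manifold is \emph{complete} if every section with complete anchor acts by a complete vector field.

\begin{thm}\label{thm:quoted}\leavevmode
\begin{enumerate}[(a)]
\item {\rm\cite{MM}} A Lie subalgebroid of an integrable Lie algebroid is integrable.
\item {\rm\cite{CDW}} Let $\mathcal H$ be a Lie groupoid with $1$-connected source fibres. Every complete action of its Lie algebroid on a manifold $F$ is the derivative of a unique action of $\mathcal H$. To obtain $h\cdot v$, join the unit to $h$ by a path in the source fibre, lift the resulting admissible path to $F$ starting at $v$, and take the end point.
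\end{enumerate}
\end{thm}

Part (b) is the integration theorem of \cite{CDW} for complete Lie algebroid comorphisms, applied to comorphisms from $\T F$. It had been announced earlier by Dazord.

\end{document}
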